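\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cz}{\mathbb{C}_0}
\newcommand{\W}{\mathbf{W}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cD}{\boldsymbol{\mathcal{D}}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\MRV}{\mathrm{MRV}}
\newcommand{\pto}{\xrightarrow{p}}

\title{Sharp Thresholds for Multivariate Extremes\\ in Multilayer Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
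We study large degrees in the multilayer inhomogeneous random graph (MIRG) of Cirkovic, Wang and Cline, with weights that are multivariate regularly varying with index $\alpha$. Hidden regular variation of the weights was known to pass to the asymptotic degree distribution when its index is below $2\alpha$. We replace $2\alpha$ by a critical index that is the exact threshold for every convex cone and is infinite for unions of coordinate faces. We then find the limit of the Hill estimator for all $\alpha>0$ and all intermediate sequences $k_n$, removing the earlier lower bound on $k_n$. Finally, we prove asymptotic normality for all $\alpha>1$. For the Chung--Lu graph with Pareto weights it holds when $k_n=o(n^{\theta})$, where $\theta=2(\alpha-1)^2/(2-\alpha)$ for $\alpha\le\sqrt2$ and $\theta=2/(\alpha+2)$ for $\alpha\ge\sqrt2$. Both exponents are optimal.
\end{abstract}

\section{Introduction}

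Power-law degree distributions are reported throughout network science, and the tail index is often the first quantity estimated from an observed network \cite{Voitalov}. When the same nodes interact through several kinds of edges, one also asks whether the hubs of one layer are hubs of another. Cirkovic, Wang and Cline \cite{CWC} introduced the multilayer inhomogeneous random graph (MIRG) to address both questions. Each node carries a latent weight vector, and the problem is to decide which extremal features of the weights can be seen in the degrees.

Theorem 2.4 of \cite{CWC} shows that multivariate regular variation (MRV) with index $\alpha$ passes from the weights to the asymptotic degree distribution. So does hidden regular variation (HRV) off a cone, provided that the hidden index satisfies $\alpha_0<2\alpha$. This bound excludes even independent layers, for which $\alpha_0=2\alpha$. We define a critical index $\alpha_*\ge2\alpha$ and prove that HRV is inherited when $\alpha_0<\alpha_*$. For convex cones we prove that it is lost when $\alpha_0>\alpha_*$. For HRV off the coordinate axes or faces, $\alpha_*=\infty$.

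The second problem is estimation of $\alpha$. Bhattacharjee and Schulte \cite{BS} prove consistency of the Hill estimator in the Norros--Reittu graph for $\alpha>0$ and in the Chung--Lu graph for $\alpha>2$. Theorem 3.2 of \cite{CWC} reaches $\alpha>1$ in the MIRG, but the number $k_n$ of order statistics must be at least of order $n^{1/\alpha+\kappa}$ for some $\kappa>0$. Simulations there suggest that such a restriction is needed and that consistency may fail at $\alpha=1$, and the range $\alpha\le1$ is posed as an open problem. We show that no restriction on $k_n$ is needed and that consistency holds at $\alpha=1$. For $\alpha<1$ the estimator is consistent if one layer is of Norros--Reittu type, and it converges to $1$ if all connection functions are bounded. The value $1$ is known as the index of the limiting degree law in related single-layer models with infinite mean \cite{Britton,Andreis}.

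Asymptotic normality in the MIRG is also left open in \cite{CWC}. For a single layer, \cite{CWC2} proves it when $k_n=o(n^{1/(4\alpha+1)}/\log^\alpha n)$, with $\alpha>2$ in the Chung--Lu case. Recently, Wang \cite{Wang} obtained functional limits at the scale $k_n\asymp n^{2/(\alpha+2)}$ for the Norros--Reittu graph with Pareto weights and any $\alpha>0$, and showed that ties among the degrees matter at that scale. The exponent $2/(\alpha+2)$ is therefore not new. We reach it for multilayer graphs with single-edge layers and non-Pareto weights, including infinite variance. Single-edge layers also create a second obstruction, since their connection probabilities saturate. We compute the resulting bias and show that it appears before the effect of ties exactly when $\alpha<\sqrt2$. As in \cite{BS,CWC}, our proofs compare degrees with weights.

Section \ref{sec:model} recalls the model. Section \ref{sec:rv} treats regular variation, and Section \ref{sec:hill} treats the Hill estimator. Section \ref{sec:conc} lists the remaining questions, and Section \ref{sec:proofs} contains the proofs. Statement numbers from \cite{CWC} refer to its arXiv version.

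\subsection{Notation}

Write $[n]=\{1,\dots,n\}$, $\log_+x=\log(x\vee1)$, and $\epsilon_{\x}$ for the point mass at $\x$. The norm $\|\cdot\|$ is Euclidean. The letters $c,C$ denote positive constants that may change from line to line, and ``whp'' means with probability tending to one. $\Poi(m)$ is a Poisson variable with mean $m$, and $RV_\gamma$ is the class of regularly varying functions with index $\gamma$. We use Potter's bounds and Karamata's theorem as in \cite[Section 1.5]{BGT}.

\subsection{Multilayer inhomogeneous random graph model}\label{sec:model}

Let $\W,\W_1,\W_2,\dots$ be iid in $\R_+^L$, with no coordinate almost surely zero, and put $T_l=\sum_{i\le n}W_{il}$. Split $[L]$ into multi-edge layers $\mathcal L_1$ and single-edge layers $\mathcal L_2$. Given $\W_{[n]}=(\W_1,\dots,\W_n)$, the edge counts $A_{ijl}=A_{jil}$, for $i\le j$ and $l\in[L]$, are independent with means
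\[
g_l(W_{il}W_{jl}/T_l),\qquad 0/0:=0.
\]
They are Poisson for $l\in\mathcal L_1$ and Bernoulli for $l\in\mathcal L_2$, where $g_l\le1$. Node $i$ has degrees $D_{il}=\sum_jA_{ijl}$ and degree vector $\D_i$. Our first condition is as follows.
\begin{itemize}
\item[\textbf{(C1)}] For each $l$, $g_l(x)/x\to c_l\in(0,\infty)$ as $x\downarrow0$, and $g_l(x)\le Cx$ for all $x\ge0$.
\end{itemize}
It covers the Norros--Reittu ($g(x)=x$), Chung--Lu ($x\wedge1$), generalized ($x/(1+x)$) and Poissonian ($1-e^{-x}$) random graphs. Replacing $W_{il}$ by $c_lW_{il}$ and $g_l(x)$ by $g_l(x/c_l)$ leaves the graph unchanged, so \emph{we take $c_l=1$ throughout}. The conditional mean degrees are
\[
\E[D_{il}\mid\W_{[n]}]=m_l(W_{il}),\qquad m_l(w)=\sum_{j=1}^ng_l(wW_{jl}/T_l).
\]
Let $\cD$ have, given $\W$, independent Poisson coordinates with mean vector $\W$. Its law is the asymptotic degree distribution of \cite[Lemma 1.1]{CWC}.

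\section{Regular variation of the MIRG model}\label{sec:rv}

\subsection{Preliminaries on MRV and HRV}

Let $\Cz\subsetneq\R_+^L$ be a closed cone containing $\mathbf0$, and let $d(\x)$ be the distance from $\x$ to $\Cz$. A \emph{test function} is a uniformly continuous $f:\R_+^L\to[0,1]$ that vanishes on $\{d\le\theta\}$ for some $\theta>0$. Let $\nu_0$ be a nonzero measure on $\R_+^L\setminus\Cz$ that is finite on each set $\{d>\theta\}$, and let $b_0\in RV_{1/\alpha_0}$. We write $\mathbf Z\in\MRV(\alpha_0,b_0,\nu_0,\R_+^L\setminus\Cz)$ if
\[
t\,\E f(\mathbf Z/b_0(t))\to\int f\,d\nu_0\qquad(t\to\infty)
\]
for all test functions. This is $\mathbb M$-convergence \cite[Theorem 2.1]{LRR}. It implies that $d(\mathbf Z)$ has a regularly varying tail with index $\alpha_0$. The case $\Cz=\{\mathbf0\}$ is ordinary MRV, and HRV is the same property off a larger cone on a smaller scale.

\subsection{The critical index for HRV in the MIRG model}

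Poisson noise may carry a degree vector far from $\Cz$ although its weight is close to $\Cz$. The cost of moving from $\w$ to $\y$ is the Poisson rate function
\[
I_\w(\y)=\sum_{l=1}^L\Big(y_l\log\frac{y_l}{w_l}-y_l+w_l\Big),
\]
where a term equals $w_l$ if $y_l=0$, and $\infty$ if $w_l=0<y_l$. With $\sup\emptyset=0$, define
\[
\Psi_s(\w)=\sup\big\{d(\y)^se^{-I_\w(\y)}:\y\in\R_+^L,\ d(\y)>2d(\w)\big\},
\qquad
\alpha_*=\sup\{s>0:\E\Psi_s(\W)<\infty\}.
\]
The supremum over $\y$ can be restricted to rational points, so $\Psi_s$ is measurable. Since $\Psi_s\le1+\Psi_{s'}$ for $s<s'$, we have $\E\Psi_s(\W)<\infty$ for all $s<\alpha_*$.

\begin{theorem}\label{thm:rv}
Suppose $\W\in\MRV(\alpha_0,b_0,\nu_0,\R_+^L\setminus\Cz)$.
\begin{itemize}
\item[(a)] If $\alpha_0<\alpha_*$, then $\cD\in\MRV(\alpha_0,b_0,\nu_0,\R_+^L\setminus\Cz)$.
\item[(b)] If $\Cz$ is convex, then $\E d(\cD)^s=\infty$ for all $s>\alpha_*$. In particular, if $\alpha_0>\alpha_*$, then $\cD$ is not regularly varying off $\Cz$ with index $\alpha_0$.
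\end{itemize}
\end{theorem}

The next result makes $\alpha_*$ computable. Let $\partial\Cz$ be the boundary of $\Cz$ relative to $\R_+^L$. A \emph{coordinate face} is a set $\{\x\in\R_+^L:x_l=0\text{ for }l\in S\}$ with $S\subset[L]$.

\begin{proposition}\label{prop:crit}
\begin{itemize}
\item[(a)] Let $\mathcal B=\{\w:\|\w\|\ge3,\ \mathrm{dist}(\w,\partial\Cz)\le\|\w\|^{1/2}\log\|\w\|\}$. If $\E[\|\W\|^{s/2};\W\in\mathcal B]<\infty$, then $\alpha_*\ge s$. In particular, $\alpha_*\ge2\alpha$ when $\|\W\|$ has tail index $\alpha$.
\item[(b)] If $\Cz$ is a union of coordinate faces, then $\alpha_*=\infty$.
\end{itemize}
\end{proposition}

Both results are proved in Section \ref{sec:rvproof}. Together they contain \cite[Theorem 2.4]{CWC}, and the following examples lie outside its range.

\begin{example}
Let the coordinates of $\W$ be iid Pareto$(\alpha)$. For $2\le r\le L$, the vector $\W$ is regularly varying with index $r\alpha$ off the cone of vectors with at most $r-1$ nonzero entries \cite{LRR}. By Proposition \ref{prop:crit}(b), $\cD$ inherits all of these levels of HRV.
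\end{example}

\begin{example}
Consider the simulation design of \cite[Section 4.1]{CWC}. There $\W=V(\Theta,1-\Theta)$, with two equally likely cases. In the first, $V$ is Pareto$(\alpha)$ and $\Theta$ is an independent Beta$(5,5)$ variable rescaled to $[0.4,0.6]$. In the second, $V$ is Pareto$(\alpha_0)$, $\alpha_0>\alpha$, and $\Theta$ is an independent uniform variable on $[0,0.4]$. The cone $\Cz$ is the convex wedge $\Theta\in[0.4,0.6]$.

The probability that $\Theta$ is within $t$ of $\{0.4,0.6\}$ has order $t^5$ in the first case and $t$ in the second. Proposition \ref{prop:crit}(a) gives $\alpha_*\ge(2\alpha+5)\wedge(2\alpha_0+1)$. Conversely, let $\w\in\Cz$ be large and within $\|\w\|^{1/2}$ of an edge of the wedge. Moving a distance $2\|\w\|^{1/2}$ along the outer normal costs $I_\w(\y)=O(1)$, so $\Psi_s(\w)\ge c\|\w\|^{s/2}$. In the first case such weights have conditional probability of order $V^{-5/2}$, whence $\alpha_*\le2\alpha+5$.

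Thus HRV is inherited for $\alpha_0<2\alpha+5$ and lost for $\alpha_0>2\alpha+5$. In particular it is present in the asymptotic degree distribution for $(\alpha,\alpha_0)=(1.1,2.5)$, where the simulations in \cite{CWC} did not detect it.
\end{example}

\section{Tail index estimation in the MIRG model}\label{sec:hill}

\subsection{Preliminaries on the Hill estimator}

Let $R_i$ be a fixed norm of $\D_i$, with order statistics $R_{(1)}\ge\dots\ge R_{(n)}$. The Hill estimator is
\[
H_{k,n}=\frac1k\sum_{i=1}^k\log\frac{R_{(i)}}{R_{(k+1)}}=\frac1k\int_{R_{(k+1)}}^\infty\#\{i:R_i>y\}\frac{dy}{y},
\]
set to $0$ if $R_{(k+1)}=0$. A sequence $k=k_n$ is \emph{intermediate} if $k\to\infty$ and $k/n\to0$. Convergence in probability of random measures will mean convergence in probability of the integral of each test function.

\subsection{Consistency in the MIRG model}

We need two further conditions. The second is void when $\alpha>1$.
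\begin{itemize}
\item[\textbf{(C2)}] $\W\in\MRV(\alpha,b,\nu,\R_+^L\setminus\{\mathbf0\})$ for some $\alpha>0$.
\item[\textbf{(C3)}] If $\E\|\W\|=\infty$, then for each $l$ we have $\nu\{x_l>1\}>0$, and $g_l$ is either the identity or bounded, nondecreasing and concave.
\end{itemize}
Put $\rho_l=\alpha$ if $\E\|\W\|=\infty$ and $g_l$ is bounded, and $\rho_l=1$ otherwise. Let $\pi(\x)=(x_l^{\rho_l})_{l\le L}$.

\begin{theorem}\label{thm:hill}
Assume (C1)--(C3). Let $k$ be any intermediate sequence, $u=b(n/k)$ and $a_l=m_l(u)$.
\begin{itemize}
\item[(a)] We have $k^{-1}\sum_i\epsilon_{(D_{il}/a_l)_{l\le L}}\pto\nu\circ\pi^{-1}$ on $\R_+^L\setminus\{\mathbf0\}$.
\item[(b)] For any choice of norm,
\[
H_{k,n}\pto\begin{cases}1,&\text{if $\alpha<1$ and every $g_l$ is bounded},\\ 1/\alpha,&\text{otherwise}.\end{cases}
\]
\item[(c)] Suppose $\E\|\W\|<\infty$ and $\W\in\MRV(\alpha_0,b_0,\nu_0,\R_+^L\setminus\Cz)$, where $\Cz$ is a union of coordinate faces. Then $k^{-1}\sum_i\epsilon_{\D_i/b_0(n/k)}\pto\nu_0$ on $\R_+^L\setminus\Cz$.
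\end{itemize}
\end{theorem}

The proof is in Section \ref{sec:hillproof}. Parts (a) and (c) concern the observed network, rather than the limit law $\cD$.

The bound $g_l(x)\le Cx$ is not assumed in \cite{CWC}. It is automatic for single-edge layers, but some growth condition is needed for multi-edge layers, also in \cite[Theorem 3.2]{CWC}. To see this, take one Poisson layer with Pareto$(\alpha)$ weights, $1<\alpha<2$, and let $g(x)=x$ for $x\le1$ and $g(x)=\exp(e^x)$ for $x>1$. The loops at the heaviest node have mean $\exp\exp(n^{2/\alpha-1+o_p(1)})$. Only $O_p(n^{2-\alpha})=o_p(n^{1/\alpha})$ nodes satisfy $W_i\max_jW_j>T$, and whp all other degrees are at most $n$. Hence $H_{k,n}\pto\infty$ for every intermediate $k\ge n^{1/\alpha}$.

\subsection{Asymptotic normality in the MIRG model}

In this subsection $R_i=\sum_lD_{il}$ is the total degree. Let $X=\sum_lW_l$ and $X_i=\sum_lW_{il}$ be the total weights. We assume a tail of the type introduced by Hall \cite{Hall}.
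\begin{itemize}
\item[\textbf{(C4)}] $|g_l(x)-x|\le C(x\wedge x^2)$ for all $l$ and $x\ge0$. Moreover, for some $\alpha>1$, $B>0$ and $\beta\in(0,1]$, we have $\P(X>x)=Bx^{-\alpha}(1+O(x^{-\beta}))$ as $x\to\infty$.
\end{itemize}
The condition on $g_l$ implies (C1), and it holds for the four graphs named in Section \ref{sec:model}.

\begin{theorem}\label{thm:clt}
Assume (C4), $k\to\infty$ and $k=o(n^{2\beta/(2\beta+\alpha)})$. If $\alpha<2$ and some $g_l$ is not the identity, assume also that $k=o(n^{2(\alpha-1)^2/(2-\alpha)})$. Then
\begin{equation}\label{eq:clt}
\sqrt k\,(H_{k,n}-1/\alpha)\Rightarrow N(0,\alpha^{-2}).
\end{equation}
\end{theorem}

For $\beta=1$ the two exponents are $2/(\alpha+2)$ and $2(\alpha-1)^2/(2-\alpha)$. Since $(\alpha-1)^2(\alpha+2)-(2-\alpha)=\alpha(\alpha^2-2)$, the second is smaller exactly when $\alpha<\sqrt2$. Neither restriction can be relaxed.

\begin{theorem}\label{thm:sharp}
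Assume (C4).
\begin{itemize}
\item[(a)] There is a sequence $k\asymp n^{2/(\alpha+2)}$ for which \eqref{eq:clt} fails.
\item[(b)] Let $L=1$, let $\P(W>x)=x^{-\alpha}$ for $x\ge1$ with $1<\alpha<\sqrt2$, and let $g$ be bounded, nondecreasing and concave. If $k\sim\kappa n^{2(\alpha-1)^2/(2-\alpha)}$ with $\kappa>0$, then
\[
\sqrt k\,(H_{k,n}-1/\alpha)\Rightarrow N\Big(-(\alpha-1)\gamma_g(1-1/\alpha)^\alpha\kappa^{(2-\alpha)/(2\alpha)},\ \alpha^{-2}\Big),
\]
where $\gamma_g=\alpha\int_0^\infty(x-g(x))x^{-\alpha-1}dx\in(0,\infty)$.
\end{itemize}
\end{theorem}

For the Chung--Lu graph, $\gamma_g=1/(\alpha-1)$. Theorems \ref{thm:clt} and \ref{thm:sharp} are proved in Sections \ref{sec:cltproof} and \ref{sec:sharpproof}.

\section{Conclusion}\label{sec:conc}

Whether HRV survives in the degrees depends on how the weights approach the boundary of the cone, and not on $\alpha$ alone. Consistency of the Hill estimator places no constraint on the intermediate sequence. Normal confidence intervals do, and the binding constraint changes at $\alpha=\sqrt2$.

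Several cases are not settled here. Theorem \ref{thm:rv} does not cover $\alpha_0=\alpha_*$, and its converse part requires convexity. Theorem \ref{thm:clt} is limited to $\alpha>1$ and to the total degree. It would also be useful to have a data-driven correction for the bias in Theorem \ref{thm:sharp}(b).

\section{Proofs}\label{sec:proofs}

\subsection{Concentration lemmas}

\begin{lemma}\label{lem:conc}
Let $Y$ be a finite sum of independent Poisson and Bernoulli variables with total mean $m$. For $\varepsilon\in(0,1]$ and $t\ge0$,
\begin{equation}\label{eq:conc}
\P(|Y-m|>\varepsilon m+t)\le2e^{-\varepsilon t}.
\end{equation}
If $m>0$ and the Bernoulli summands have means $p_j$, then $d_{\rm TV}(Y,\Poi(m))\le m^{-1}\sum_jp_j^2$.
\end{lemma}

\begin{proof}
For $|s|\le1$ we have $\E e^{s(Y-m)}\le\exp\{m(e^s-1-s)\}\le e^{ms^2}$. Markov's inequality with $s=\pm\varepsilon$ gives \eqref{eq:conc}. When all summands are Bernoulli, the second bound is \cite[Theorem 1]{BH}. The general case follows by approximating each $\Poi(\lambda)$ summand by a Binomial$(N,\lambda/N)$ variable and letting $N\to\infty$.
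\end{proof}

Write $\P_\w$ and $\E_\w$ for the law of $\cD$ given $\W=\w$.

\begin{lemma}\label{lem:rate}
Let $I_l$ be the $l$th term of $I=I_\w(\y)<\infty$. Then
\begin{equation}\label{eq:bern}
(y_l-w_l)^2\le2I_l\big(w_l+\tfrac13|y_l-w_l|\big),\qquad |y_l-w_l|\le\sqrt{2w_lI_l}+I_l.
\end{equation}
Hence $\|\y-\w\|\le\sqrt{2\|\w\|_1I}+I$. Also, $\sup_\w\E_\w e^{pI_\w(\cD)}<\infty$ for $p\in(0,1)$.
\end{lemma}

\begin{proof}
The first bound is the standard inequality $(1+t)\log(1+t)-t\ge t^2/(2+2|t|/3)$ for $t\ge-1$. Solving the quadratic gives the second, and summing over $l$ gives the third. Chernoff's bound on each side of $w_l$ shows that the $l$th term of $I_\w(\cD)$ exceeds $t$ with probability at most $2e^{-t}$. The terms are independent, so the last claim follows.
\end{proof}

\subsection{Properties of the asymptotic degree distribution}\label{sec:rvproof}

\begin{proof}[Proof of Theorem \ref{thm:rv}(a)]
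Let $f$ be a test function vanishing on $\{d\le\theta\}$ and put $x=b_0(t)$. We show that $t\,\E|f(\cD/x)-f(\W/x)|\to0$ by splitting over three events.

On $\{d(\W)\le\theta x/2\}$, the difference vanishes unless $d(\cD)>\theta x$. In that case $d(\cD)>2d(\W)$, and so $\Psi_s(\W)e^{I_\W(\cD)}\ge(\theta x)^s$. Choose $s<\alpha_*$ and $p<1$ with $sp>\alpha_0$. By Markov's inequality and Lemma \ref{lem:rate}, the contribution is at most
\[
Ct(\theta x)^{-sp}\,\E\Psi_s(\W)^p\to0.
\]

The event $\{d(\W)>\theta x/2,\ \|\W\|>Kx\}$ contributes at most $\nu_0\{d\ge\theta/2,\ \|\cdot\|\ge K\}+o(1)$. This limit tends to $0$ as $K\to\infty$.

The event $\{d(\W)>\theta x/2,\ \|\W\|\le Kx\}$ has probability $O(1/t)$. For weights $\w$ in it, $\E_\w\|\cD-\w\|^2/x^2=\|\w\|_1/x^2\le CK/x$. By uniform continuity of $f$, its contribution tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rv}(b)]
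Fix $s>r>\alpha_*$. We claim that there is $x_0\ge8$ such that, for all $\w,\y$ with $x:=d(\y)\ge x_0$ and $I:=I_\w(\y)\le r\log x$,
\begin{equation}\label{eq:lower}
\P_\w(d(\cD)\ge x/2)\ge x^{r-s}e^{-I}.
\end{equation}
For such $\y$, \eqref{eq:lower} gives $x^re^{-I}\le2^s\E_\w d(\cD)^s$. For all other $\y$ we have $x^re^{-I}\le x_0^r$. Thus $\Psi_r(\w)\le x_0^r+2^s\E_\w d(\cD)^s$, and $\E\Psi_r(\W)=\infty$ proves (b). We prove \eqref{eq:lower} by the usual change of measure for large deviation lower bounds.

Put $y'_l=y_l$ if $w_l>\sqrt x$ and $y'_l=w_l$ otherwise, so that $I_\w(\y')\le I$. For large $x_0$, \eqref{eq:bern} gives $\|\y'-\y\|\le x/4$, and $|y'_l/w_l-1|\le1/2$ whenever $y_l'\ne w_l$. We have
\[
\log\frac{d\P_{\y'}}{d\P_\w}=I_\w(\y')+\Lambda,\qquad
\Lambda=\sum_{l:\,y_l'\ne w_l}(\mathcal D_l-y'_l)\log\frac{y'_l}{w_l}.
\]
Under $\P_{\y'}$, $\Lambda$ is centered with variance at most $6\sum(y_l'-w_l)^2/w_l\le14I$, by \eqref{eq:bern}. Hence $\P_{\y'}(\Lambda>22\sqrt I)\le1/32$.

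Let $\mathbf v$ be the unit vector pointing to $\y'$ from its projection on the convex cone $\Cz$. Then $\langle\mathbf v,\y'\rangle=d(\y')\ge3x/4$, and $\langle\mathbf v,\mathbf z\rangle\le d(\mathbf z)$ for all $\mathbf z$. Under $\P_{\y'}$, the variable $Y=\langle\mathbf v,\cD-\y'\rangle$ is centered, and its variance $\sigma^2$ satisfies $\E Y^4\le3\sigma^4+\sigma^2$. If $\sigma\le x/8$, then $\P_{\y'}(Y\ge-x/4)\ge3/4$. Otherwise $\sigma>1$, and H\"older's inequality gives
\[
\P_{\y'}(Y>0)\ge\frac{(\E|Y|)^2}{4\E Y^2}\ge\frac{(\E Y^2)^2}{4\E Y^4}\ge\frac1{16}.
\]
In both cases $\P_{\y'}(d(\cD)\ge x/2)\ge1/16$. Therefore $\P_\w(d(\cD)\ge x/2)\ge e^{-I-22\sqrt I}/32$. Since $I\le r\log x$, this gives \eqref{eq:lower} for large $x_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
Let $d(\y)>2d(\w)$ and $I=I_\w(\y)<\infty$.

(a) Since $d$ is $1$-Lipschitz, $d(\y)<2\|\y-\w\|$ and $d(\w)<\|\y-\w\|$. By Lemma \ref{lem:rate},
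\[
d(\y)^se^{-I}\le C(1+\|\w\|^{s/2})e^{-I/2}.
\]
Next, $\|\y-\w\|\ge\mathrm{dist}(\w,\partial\Cz)$. Indeed, if $\w\in\Cz$, then the segment from $\w$ to $\y$ meets $\partial\Cz$, and otherwise this distance equals $d(\w)$. For large $\w\notin\mathcal B$, Lemma \ref{lem:rate} thus forces $I\ge c\log^2\|\w\|$. Hence $\Psi_s(\w)\le C(1+\|\w\|^{s/2}1_{\mathcal B}(\w))$.

(b) Here $d(\x)=\min_S\|\x_S\|$, where $S$ runs over the index sets defining the faces and $\x_S=(x_l)_{l\in S}$. Choose $S$ with $\|\w_S\|=d(\w)$. Then $\|\y_S\|\ge d(\y)>2\|\w_S\|$. Lemma \ref{lem:rate}, applied to the coordinates in $S$, gives
\[
\|\y_S\|/2\le\|\y_S-\w_S\|\le C\sqrt{\|\y_S\|I}+I.
\]
So $d(\y)\le\|\y_S\|\le CI$, and every $\Psi_s$ is bounded.
\end{proof}

\subsection{Weight approximation lemmas}

We drop the layer index in the proofs of this subsection. The first lemma controls all nodes at once, which is why no lower bound on $k$ is needed.

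\begin{lemma}\label{lem:finite}
Assume (C1) and $\E\|\W\|<\infty$. If $w_n=o_p(n)$, then $\sup_{0<w\le w_n}|m_l(w)/w-1|\pto0$. This applies in particular to $w_n=\max_iW_{il}$.
\end{lemma}

\begin{proof}
The function $h(x)=\sup_{0<y\le x}|g(y)/y-1|$ is bounded and $h(0+)=0$. For $w\le w_n$ and $K>0$,
\[
\Big|\frac{m(w)}w-1\Big|\le\sum_j\frac{W_j}Th\Big(\frac{wW_j}T\Big)\le h\Big(\frac{Kw_n}T\Big)+\frac CT\sum_jW_j1_{\{W_j>K\}}.
\]
The right side converges in probability to $C\E[W;W>K]/\E W$. Let $K\to\infty$. Finally, a finite mean implies $\max_iW_i=o_p(n)$.
\end{proof}

\begin{lemma}\label{lem:mean}
In the setting of Theorem \ref{thm:hill}, the following hold for each $l$.
\begin{itemize}
\item[(i)] $\sup_{0\le x\le K}|m_l(ux)/a_l-x^{\rho_l}|\pto0$ for each $K$.
\item[(ii)] Whp, $a_l\ge(n/k)^c$ and $m_l(ux)\le Ca_l(1\vee x)$ for all $x\ge0$.
\item[(iii)] $a_l/u\pto1$ if $\E\|\W\|<\infty$ or $g_l$ is the identity, and $a_l/u\pto0$ if $\rho_l<1$.
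\end{itemize}
\end{lemma}

\begin{proof}
Note that $u\ge(n/k)^{1/(2\alpha)}$ for large $n$. If $g$ is the identity, then $m(w)=w$ whp. If $\E\|\W\|<\infty$, then $b(t)=o(t)$, so $u=o(n)$, and the claims follow from Lemma \ref{lem:finite} and $m(w)\le Cw$. In the remaining case $\alpha\le1$, $g$ is bounded, nondecreasing and concave, and $W$ has tail index $\alpha$ by (C3).

Put $G(s)=\E g(W/s)$ and $G_0(s)=\E[(W/s)\wedge1]=s^{-1}\int_0^s\P(W>t)dt$. By Karamata's theorem, $G_0\in RV_{-\alpha}$, also for $\alpha=1$. Write $g(x)=\int(x\wedge t)\varpi(dt)$, where $\varpi(t,\infty)=g'(t+)$ defines a probability measure on $(0,\infty)$ with finite mean. Since $tG_0(st)/G_0(s)\le1\vee t$, dominated convergence gives
\[
\frac{G(s)}{G_0(s)}=\int\frac{tG_0(st)}{G_0(s)}\varpi(dt)\to\int t^{1-\alpha}\varpi(dt)\in(0,\infty)\qquad(s\to\infty).
\]

Choose $\tau=\tau_n\to\infty$ with $nG_0(\tau)=1$. We have $T\ge y\tau$ if and only if $\sum_j\{(W_j/y\tau)\wedge1\}\ge1$. The mean of this sum tends to $y^{-\alpha}$, and its variance is at most its mean. Markov's inequality for large $y$ and Chebyshev's for small $y$ show that $T/\tau$ is tight in $(0,\infty)$.

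Since $n\P(W>\tau)\le1$ and $\nu\{x_l>1\}>0$, we have $\tau\ge cb(n)$. As $k\to\infty$, it follows that $s_n:=\tau/u\to\infty$. By Potter's bounds, for each $\varepsilon>0$ and large $n$,
\begin{equation}\label{eq:potter}
u^{\alpha-\varepsilon}\le nG(s_n)\le u^{\alpha+\varepsilon},
\end{equation}
because $nG(s_n)\asymp G_0(\tau/u)/G_0(\tau)$.

Let $Z_n(x)=\sum_jg(xW_j/s_n)/(nG(s_n))$. Its mean tends to $x^\alpha$. Its variance is $O(1/(nG(s_n)))$, since $g$ is bounded. As $Z_n$ is nondecreasing, $Z_n(x)\pto x^\alpha$ uniformly on compact subsets of $[0,\infty)$. Now $m(ux)=nG(s_n)Z_n(x\tau/T)$. Tightness of $T/\tau$ gives (i), and shows that $a_l/(nG(s_n))$ is tight in $(0,\infty)$. Then \eqref{eq:potter} gives (iii) and the first part of (ii). The second part holds because $m$ is nondecreasing and concave with $m(0)=0$.
\end{proof}

\subsection{Consistency of the Hill estimator}\label{sec:hillproof}

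\begin{proof}[Proof of Theorem \ref{thm:hill}]
(a) Put $\mathbf Y_i=(D_{il}/a_l)_l$ and $\mathbf Y_i^\star=\pi(\W_i/u)$. Let $f$ be a test function vanishing on $\{\|\y\|\le\theta\}$. By (C2) and Chebyshev's inequality, $k^{-1}\sum_if(\mathbf Y_i^\star)\pto\int f\circ\pi\,d\nu$.

Call $i$ \emph{good} if $|D_{il}-m_l(W_{il})|\le\varepsilon(m_l(W_{il})+a_l)$ for all $l$. By \eqref{eq:conc}, the conditional expected number of other nodes is at most $2n\sum_le^{-\varepsilon^2a_l}$. This is $o_p(k)$ by Lemma \ref{lem:mean}(ii). The number of nodes with $\|\W_i\|>Ku$ is $k(CK^{-\alpha}+o_p(1))$.

For good nodes with $\|\W_i\|\le Ku$, Lemma \ref{lem:mean}(i) gives $\|\mathbf Y_i-\mathbf Y_i^\star\|\le C_K\varepsilon+o_p(1)$, uniformly in $i$. For small $\varepsilon$, both $f(\mathbf Y_i)$ and $f(\mathbf Y_i^\star)$ then vanish unless $\|\mathbf Y_i^\star\|>\theta/2$, which holds for $O_p(k)$ nodes. Letting $n\to\infty$, then $\varepsilon\to0$, then $K\to\infty$ gives $k^{-1}\sum_i|f(\mathbf Y_i)-f(\mathbf Y_i^\star)|\pto0$.

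(b) Let $\rho=\max_l\rho_l$, so that the asserted limit is $\rho/\alpha$. Put $a=\max_la_l$ and $\sigma_l=a_l/a$. Denote the chosen norm by $|\cdot|$, so that $R_i/a=|(\sigma_lY_{il})_l|$. By Lemma \ref{lem:mean}(iii), $\sigma_l\pto0$ if $\rho_l<\rho$, and all $\sigma_l\pto1$ if $\E\|\W\|<\infty$.

Every subsequence has a further one along which these limits and the convergence of measures in (a) hold almost surely. Fix such an outcome, and any further subsequence along which $(\sigma_l)$ converges, to $(\sigma_l^\circ)$ say. By homogeneity of $\nu$, for all $t>0$,
\[
k^{-1}\#\{i:R_i>ta\}\to qt^{-\alpha/\rho},\qquad q=\nu\{\x:|(\sigma_l^\circ x_l^\rho)_l|>1\}.
\]
Here $q$ is bounded below by a positive deterministic constant. This is clear if the mean is finite, and otherwise it follows from (C3) and $\max_l\sigma_l^\circ=1$. Consequently $R_{(k+1)}/a\to q^{\rho/\alpha}$, and for $K>1$,
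\[
H^K:=\frac1k\int_1^K\#\{i:R_i>tR_{(k+1)}\}\frac{dt}t\to\frac\rho\alpha(1-K^{-\alpha/\rho}).
\]
This limit does not depend on $\sigma^\circ$. It therefore holds in probability along the full sequence, and $R_{(k+1)}\ge ca$ whp.

It remains to bound $0\le H_{k,n}-H^K\le k^{-1}\sum_i\log_+(R_i/(Kca))$. Put $M_i=\sum_lm_l(W_{il})$ and $Z_i=(\sum_lD_{il}-2M_i)_+$. Then $R_i\le C(M_i+Z_i)$, and whp $M_i\le Ca(1\vee\|\W_i\|/u)$ for all $i$ by Lemma \ref{lem:mean}(ii). So for large $K$, whp,
\[
H_{k,n}-H^K\le\frac1k\sum_i\log_+\frac{C\|\W_i\|}{Ku}+\frac1k\sum_i\frac{(Z_i-a)_+}a.
\]
By Karamata's theorem, the mean of the first term converges to a constant multiple of $K^{-\alpha}$. By \eqref{eq:conc} with $\varepsilon=1$, the second has conditional mean at most $2(n/k)e^{-a}/a\pto0$. Let $K\to\infty$.

(c) Put $v=b_0(n/k)$, which exceeds a positive power of $n/k$. By \eqref{eq:conc} and Lemma \ref{lem:finite}, all but $o_p(k)$ nodes satisfy $|D_{il}-W_{il}|\le\varepsilon(W_{il}+v)$ for all $l$. Since $d(\x)=\min_S\|\x_S\|$, these nodes satisfy $d(\D_i)\le(1+\varepsilon)d(\W_i)+C\varepsilon v$. Let $f$ vanish on $\{d\le\theta\}$. For small $\varepsilon$, only those with $d(\W_i)>\theta v/2$ contribute to $\sum_i|f(\D_i/v)-f(\W_i/v)|$, and there are $O_p(k)$ of them. Among these, at most $k(\nu_0\{d\ge\theta/2,\|\cdot\|\ge K\}+o_p(1))$ have $\|\W_i\|>Kv$. The rest satisfy $\|\D_i-\W_i\|\le C_K\varepsilon v$. We conclude as in (a).
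\end{proof}

\subsection{Asymptotic normality of the Hill estimator}\label{sec:cltproof}

From now on (C4) holds and $u=(Bn/k)^{1/\alpha}$. Put
\[
M_i=\E[R_i\mid\W_{[n]}],\qquad V_i=\sum_{l\in\mathcal L_2}\sum_jg_l(W_{il}W_{jl}/T_l)^2.
\]
Let $\Delta_n$ be the smallest nonnegative number such that
\begin{equation}\label{eq:Delta}
|M_i-X_i|+V_i\le\Delta_nk^{-1/2}X_i(1\vee X_i/u)\qquad\text{for all }i.
\end{equation}

\begin{lemma}\label{lem:Delta}
Let $k$ be intermediate. If $\alpha\ge2$ or every $g_l$ is the identity, then $\Delta_n\pto0$. If $\alpha<2$, then $\Delta_n=O_p(k^{(2-\alpha)/(2\alpha)}n^{-(\alpha-1)^2/\alpha})$.
\end{lemma}

\begin{proof}
If every $g_l$ is the identity, then $\Delta_n=0$ whp. In general, $|g_l(x)-x|\le Cx(1\wedge x)$, and $g_l(x)^2\le Cx(1\wedge x)$ for $l\in\mathcal L_2$. Whp $T_l\ge cn$ for all $l$, and then
\[
\Delta_n\le\frac{C\sqrt k}n\sum_jX_j(1\wedge uX_j/n).
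\]
As $t\downarrow0$, $\E[X(1\wedge tX)]$ is $O(t^{\alpha-1})$ if $\alpha<2$ and $O(t\log(1/t))$ if $\alpha\ge2$. Take $t=u/n$ and use Markov's inequality. For $\alpha\ge2$, note that $\sqrt k\,u/n=O(n^{-1/2})$.
\end{proof}

The next proposition covers both the unbiased and the biased limit. Theorem \ref{thm:clt} is its case $\lambda=0$, since the hypotheses of that theorem give $\sqrt k\,u^{-\beta}\to0$ and, by Lemma \ref{lem:Delta}, $\Delta_n\pto0$.

\begin{proposition}\label{prop:clt}
Suppose $k\to\infty$, $\sqrt k\,u^{-\beta}\to0$ and $\Delta_n=O_p(1)$. Suppose that for some $\lambda\ge0$ and every $K>1$,
\begin{equation}\label{eq:shift}
\max_{i:\,u/K\le X_i\le Ku}\big|\sqrt k(M_i/X_i-1)+\lambda(X_i/u)^{\alpha-1}\big|\pto0.
\end{equation}
Then $\sqrt k(H_{k,n}-1/\alpha)\Rightarrow N(-(\alpha-1)\lambda,\alpha^{-2})$.
\end{proposition}

\begin{proof}
Fix $s\in\R$. Put $u_s=u(1+s/\sqrt k)$, $\chi_s(y)=1_{\{y>u_s\}}$ and $\varphi(y)=\log_+(y/u)$. The main task is to prove
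\begin{align}
\sum_i\chi_s(R_i)-\sum_i\chi_0(X_i)&=-\alpha(s+\lambda)\sqrt k+o_p(\sqrt k),\label{eq:A}\\
\sum_i\varphi(R_i)-\sum_i\varphi(X_i)&=-\alpha\lambda\sqrt k+o_p(\sqrt k).\label{eq:B}
\end{align}

\emph{Step 1: preparations.} Let $\delta=u^{-1/2}\log n$. The hypotheses imply $k=o(n^{2/(\alpha+2)})$. Since $\alpha>1$, it follows that
\begin{equation}\label{eq:delta}
\delta\to0,\qquad k^2\delta^2u^2/n=k\,(ku/n)\log^2n=o(k).
\end{equation}
By (C4), for $1/2\le y<y'\le2$ and $z\ge1/2$,
\begin{equation}\label{eq:counts}
n\P(uy\le X\le uy')\le Ck(y'-y)+o(\sqrt k),\qquad n\E[X/u;X>uz]\le Ckz^{1-\alpha}.
\end{equation}
We also need that, uniformly in $r\in[1/2,2]$ as $y\to\infty$,
\begin{equation}\label{eq:mixed}
\P(\Poi(rX)>y)=Br^\alpha y^{-\alpha}(1+O(y^{-\beta})).
\end{equation}
Indeed, the left side equals $\P(X>\Gamma/r)$, where $\Gamma$ is an independent Gamma variable with shape $\lfloor y\rfloor+1$. We have $|\P(X>x)-Bx^{-\alpha}|\le Cx^{-\alpha-\beta}$ for all $x>0$, and $\E\Gamma^{-p}=y^{-p}(1+O(1/y))$ for fixed $p>0$. As $\beta\le1$, \eqref{eq:mixed} follows.

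Let $J(m)=[m-\delta(m+u),m+\delta(m+u)]$. Call a quantity \emph{negligible} if it is $O(n^{-p})$ for all $p$, uniformly in the indices involved. By \eqref{eq:conc}, a sum of independent Poisson and Bernoulli variables with mean $m$ leaves $J(m)$ with probability at most $2e^{-\log^2n}$. Its expected distance from $J(m)$ is also negligible.

By Lemma \ref{lem:finite}, there is a deterministic $v_n\to0$ with $(\delta+k^{-1/2})/v_n\to0$ such that whp $|M_i-X_i|\le v_nX_i/4$ for all $i$. Call $i$ \emph{central} if $|X_i/u-1|\le v_n$. By \eqref{eq:shift}, there is a deterministic $\eta_n\to0$ such that whp
\begin{equation}\label{eq:sandwich}
r_-X_i\le M_i\le r_+X_i\quad\text{for all central }i,\qquad r_\pm=1+(-\lambda\pm\eta_n)/\sqrt k.
\end{equation}
We work on these events and on $\{\min_lT_l\ge cn\}$, all of which depend only on the weights. For large $n$,
\begin{equation}\label{eq:side}
\chi_s\equiv\chi_0(X_i)\text{ on }J(m),\quad\text{if $i$ is not central and }m\in\{M_i,r_-X_i,r_+X_i\}.
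\end{equation}

\emph{Step 2: removing the dependence between degrees.} For $f\in\{\chi_s,\varphi\}$, put $\bar f(m)=\E f(\Poi(m))$. We show that
\begin{equation}\label{eq:step2}
\sum_if(R_i)=\sum_i\bar f(M_i)+o_p(\sqrt k).
\end{equation}
Let $f_i$ be $f$ composed with the projection onto $J(M_i)$, and let $\omega_i$ be the oscillation of $f_i$. Whp $f(R_i)=f_i(R_i)$ for all $i$. By Lemma \ref{lem:conc} and \eqref{eq:Delta}, up to a negligible term,
\[
\big|\E[f_i(R_i)\mid\W_{[n]}]-\bar f(M_i)\big|\le2\omega_i\Delta_nk^{-1/2}(1\vee X_i/u).
\]
For $i\ne j$, the degrees $R_i$ and $R_j$ are independent given the weights and $S=\sum_lA_{ijl}$. The conditional mean of $f_i(R_i)$ given $S$ differs from its value at $S=0$ by at most $\omega_i1_{\{S\ne0\}}$, and likewise for $j$. By the Cauchy--Schwarz inequality,
\[
|\mathrm{Cov}(f_i(R_i),f_j(R_j)\mid\W_{[n]})|\le\omega_i\omega_j\P(S\ne0\mid\W_{[n]})\le C\omega_i\omega_j(1\wedge X_iX_j/n).
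\]
By Chebyshev's inequality, \eqref{eq:step2} follows once we show that
\begin{equation}\label{eq:omega}
\sum_i\omega_i(1\vee X_i/u)+\sum_i\omega_i^2+\sum_{i\ne j}\omega_i\omega_j(1\wedge X_iX_j/n)=o_p(k).
\end{equation}

For $f=\varphi$ we have $\omega_i\le C\delta1_{\{X_i>u/2\}}$. By \eqref{eq:counts}, the left side of \eqref{eq:omega} is $O_p(k\delta+k^2\delta^2u^2/n)$, which is $o_p(k)$ by \eqref{eq:delta}.

For $f=\chi_s$ we have $\omega_i\in\{0,1\}$. If $\omega_i=1$, then $i$ is central by \eqref{eq:side}, and $|M_i/u_s-1|\le3\delta$. By \eqref{eq:sandwich}, $X_i/u$ then lies in a deterministic interval of length $O(\delta+\eta_n/\sqrt k)$. Hence $\Omega:=\sum_i\omega_i=O_p(k\delta)+o_p(\sqrt k)$ by \eqref{eq:counts}. The left side of \eqref{eq:omega} is at most $C\Omega+C\Omega^2(1\wedge u^2/n)$, which is again $o_p(k)$.

\emph{Step 3: proof of \eqref{eq:A}.} The function $\bar\chi_s$ is nondecreasing. By \eqref{eq:sandwich} and \eqref{eq:side}, $\sum_i\bar\chi_s(M_i)$ lies between the two sums $\sum_i\bar\chi_s(r_\pm X_i)$, up to a negligible error. For either sign, the variables $\xi_i=\bar\chi_s(r_\pm X_i)-\chi_0(X_i)$ are iid. They are bounded by $1$, and they are negligible unless $i$ is central. Thus $\mathrm{Var}\sum_i\xi_i=o(k)$ by \eqref{eq:counts}. By \eqref{eq:mixed},
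\[
n\E\xi_1=k\big\{r_\pm^\alpha(1+s/\sqrt k)^{-\alpha}-1+O(u^{-\beta})\big\}=-\alpha(s+\lambda)\sqrt k+o(\sqrt k).
\]
Together with \eqref{eq:step2}, this proves \eqref{eq:A}.

\emph{Step 4: proof of \eqref{eq:B}.} The iid variables $\xi_i=\bar\varphi(X_i)-\varphi(X_i)$ are bounded in absolute value by $C\delta1_{\{X_i>u/2\}}$ plus a negligible term. Their sum thus has variance $o(k)$. By \eqref{eq:mixed}, its mean is
\[
n\int_u^\infty\{\P(\Poi(X)>y)-\P(X>y)\}\frac{dy}y=O(ku^{-\beta})=o(\sqrt k).
\]
By \eqref{eq:step2}, it remains to show that $\sum_i\{\bar\varphi(M_i)-\bar\varphi(X_i)\}=-\alpha\lambda\sqrt k+o_p(\sqrt k)$.

With $P=\Poi(m)$, differentiation gives
\[
\zeta(m):=m\bar\varphi'(m)=\E[P(\varphi(P)-\varphi(P-1))].
\]
The integrand lies in $[0,2]$, vanishes for $P\le u$, and equals $1+O(1/u)$ for $P\ge u+1$. Hence $0\le\zeta\le2$, and $\zeta(m)$ is negligible for $m\le0.6u$. Moreover, $\zeta(m)=1_{\{m>u\}}+o(1)$ uniformly over $|m/u-1|\ge\eta$, for each fixed $\eta>0$.

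Nodes with $X_i=0$ contribute nothing. For the others, the mean value theorem gives $\bar\varphi(M_i)-\bar\varphi(X_i)=\zeta(\tilde m_i)\log(M_i/X_i)$, with $\tilde m_i$ between $M_i$ and $X_i$. Nodes with $X_i\le u/2$ make a negligible contribution. By \eqref{eq:Delta} and \eqref{eq:counts}, nodes with $X_i>Ku$ or $|X_i/u-1|\le\eta$ contribute $O_p((K^{1-\alpha}+\eta)\sqrt k)$, with constants independent of $K$ and $\eta$. By \eqref{eq:shift} and Chebyshev's inequality, the remaining nodes contribute
\[
-\frac\lambda{\sqrt k}\sum_{i:\,1+\eta<X_i/u\le K}(X_i/u)^{\alpha-1}+o_p(\sqrt k)
=-\alpha\lambda\sqrt k\Big(\frac1{1+\eta}-\frac1K\Big)+o_p(\sqrt k).
\]
Letting $\eta\to0$ and $K\to\infty$ proves \eqref{eq:B}.

\emph{Step 5: conclusion.} The sequence $Q_n=k^{-1/2}(\sum_i\chi_0(X_i)-k)$ is tight. By \eqref{eq:A} and monotonicity, locally uniformly in $s$,
\[
k^{-1/2}(\#\{i:R_i>u_s\}-k)=Q_n-\alpha(s+\lambda)+o_p(1).
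\]
Since $R_{(k+1)}\le y$ exactly when $\#\{i:R_i>y\}\le k$, we obtain $\sqrt k(R_{(k+1)}/u-1)=Q_n/\alpha-\lambda+o_p(1)$. Also, $\#\{i:R_i>y\}=k+O_p(\sqrt k)$ uniformly for $y$ between $u$ and $R_{(k+1)}$. Therefore
\[
kH_{k,n}=\sum_i\varphi(R_i)-\int_u^{R_{(k+1)}}\#\{i:R_i>y\}\frac{dy}y
=\sum_i\varphi(R_i)-\sqrt k\Big(\frac{Q_n}\alpha-\lambda\Big)+o_p(\sqrt k).
\]
Inserting \eqref{eq:B} gives
\[
\sqrt k\Big(H_{k,n}-\frac1\alpha\Big)=\frac1{\sqrt k}\sum_i\Big\{\varphi(X_i)-\frac{\chi_0(X_i)}\alpha\Big\}-(\alpha-1)\lambda+o_p(1).
\]
By (C4), the iid summands have mean $O(ku^{-\beta}/n)$, second moment asymptotic to $k/(n\alpha^2)$, and third absolute moment $O(k/n)$. Lyapunov's theorem completes the proof.
\end{proof}

\subsection{Optimality of the range}\label{sec:sharpproof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
We use the fact, which also underlies the analysis of ties in \cite{Wang}, that $kH_{k,n}=k'H_{k',n}$ whenever $R_{(k+1)}=R_{(k'+1)}$.

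Let $q=\lfloor\kappa n^{2/(\alpha+2)}\rfloor$ and $u=(Bn/q)^{1/\alpha}$, with $\kappa$ so large that $\lim u/\sqrt q<1/100$. By \eqref{eq:conc} and Lemma \ref{lem:finite}, whp $R_i\le1.2X_i+0.1u$ for all $i$. Whp at most $q$ of the $X_i$ exceed $1.5u$, so $R_{(q+1)}\le2u$ whp.

Put $h=\lceil10\sqrt q\rceil$, $N=\lfloor q/h\rfloor$ and $k_j=q+jh$ for $0\le j\le N$. The integers $R_{(k_j+1)}$ are nonnegative and nonincreasing in $j$, so whp they change at most $2u$ times. Also $2u/N<1/5$ for large $n$. Averaging over $j$ yields a deterministic $j=j_n<N$ such that, with $k=k_j$ and $k'=k_{j+1}$,
\[
\P(kH_{k,n}=k'H_{k',n})\ge3/4\qquad\text{for large }n.
\]
Suppose \eqref{eq:clt} held for both $k$ and $k'$. Then, with probability above $0.9$ for large $n$, both $|kH_{k,n}-k/\alpha|$ and $|k'H_{k',n}-k'/\alpha|$ would be at most $2\sqrt{2q}/\alpha$. The two events would intersect, giving $h=k'-k\le4\sqrt{2q}<10\sqrt q$. This is a contradiction.
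\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Here $B=\beta=1$ and $\mu:=\E W=\alpha/(\alpha-1)$. Since $\alpha<\sqrt2$, we have both $k=o(n^{2/(\alpha+2)})$ and $k=o(n^{2-\alpha})$. Lemma \ref{lem:Delta} gives $\Delta_n=O_p(1)$, so it remains to verify \eqref{eq:shift}.

The function $\psi(x)=x-g(x)$ is nondecreasing, and $0\le\psi(x)\le x\wedge Cx^2$. Put $t=u/(n\mu)$. Then $t\to0$ and $nt^\alpha=\mu^{-\alpha}n^{2-\alpha}/k\to\infty$. Let
\[
Z_n(x)=\frac1{nt^\alpha}\sum_j\psi(xtW_j).
\]
For fixed $x>0$ we have $\E Z_n(x)=\alpha x^\alpha\int_{xt}^\infty\psi(y)y^{-\alpha-1}dy\to\gamma_gx^\alpha$. The terms with $xtW_j>K$ have total mean $O(K^{1-\alpha})$, and the sum of the others has variance $O(K/(nt^\alpha))$. Hence $Z_n(x)\pto\gamma_gx^\alpha$, locally uniformly by monotonicity.

Now $X_i-M_i=nt^\alpha Z_n\big((X_i/u)(n\mu/T)\big)$ and $T/n\pto\mu$. Moreover,
\[
\sqrt k\,nt^\alpha/u=\mu^{-\alpha}k^{(2-\alpha)/(2\alpha)}n^{-(\alpha-1)^2/\alpha}\to\mu^{-\alpha}\kappa^{(2-\alpha)/(2\alpha)}.
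\]
Thus \eqref{eq:shift} holds with $\lambda=\gamma_g\mu^{-\alpha}\kappa^{(2-\alpha)/(2\alpha)}$, and Proposition \ref{prop:clt} gives the result.
\end{proof}

\end{document}
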